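\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\A}{{\mathbb A}}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\Sm}{{\mathcal Sm}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Lnis}{L_{\mathrm{Nis}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{entry}[thm]{}

\begin{document}

\title{{\bf $\aone$-homotopy groups, excision, and attaching cones}}
\author{Claude}
\date{Autonomous unpublished manuscript}
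\maketitle

\begin{abstract}
We give a short proof of the excision theorem of Asok and Doran, in the following form. If $U$ is an $\aone$-connected open subscheme of a smooth scheme $X$, with complement of codimension at least $d\geq 2$, then $\pi_i^{\aone}(U)\to\pi_i^{\aone}(X)$ is an isomorphism for $i\leq d-2$ and an epimorphism for $i=d-1$.

We build $X$ from $U$ by attaching cones, and bound the connectivity of their bases by induction on $d$. The proof uses no Cousin complexes, Postnikov towers or homotopy purity, and it avoids Morel's theorems on strong and strict $\aone$-invariance. It works over every field and needs no connectivity hypothesis on $X$.
\end{abstract}

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Introduction}
Few $\aone$-homotopy sheaves can be computed directly, so it is useful to know which geometric operations leave them unchanged. The excision theorem of Asok and Doran (\cite{AD} Theorem 4.1) concerns the removal of a closed subset of codimension $d\geq 2$ from a smooth scheme $X$ over an infinite field. Suppose that $X$ and the remaining open subscheme $U$ are $\aone$-connected, and that $X$ is $\aone$-$(d-3)$-connected. The theorem says that $\pi_i^{\aone}(U)\to\pi_i^{\aone}(X)$ is then an isomorphism for $i\leq d-2$ and an epimorphism for $i=d-1$. Their computations for toric varieties rest on this result.

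Their proof compares the cohomology of $U$ and $X$ using abelian and non-abelian Cousin resolutions, and returns to homotopy sheaves through the Postnikov tower. It depends on two deep theorems of Morel: $\pi_1^{\aone}$ is strongly $\aone$-invariant, and a strongly $\aone$-invariant abelian sheaf is strictly $\aone$-invariant (see \cite{MField} Theorems 6.1 and 5.46, and \cite{Ba}; in these references the second is proved over perfect fields).

The aim of this paper is to prove excision directly from the construction of the $\aone$-homotopy category (see Theorem \ref{thm:excision}). The geometric inputs are Noether normalization and the \'etale local structure of quasi-finite morphisms. One argument covers all degrees, including the fundamental group, and the hypotheses on the field and on the connectivity of $X$ turn out to be unnecessary.

\subsubsection*{The topological argument}
Let $Z$ be a closed submanifold of real codimension $d$ in a manifold $X$. One recovers $X$ from $U=X-Z$ by attaching the normal disc bundle along its boundary, hence by attaching cells of dimension $\geq d$. The inclusion $U\to X$ is therefore $(d-1)$-connected, whatever the fundamental groups may be.

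\subsubsection*{The motivic argument and its obstacles}
Three things are needed to imitate this for schemes.
\begin{itemize}
\item {\bf Attaching maps.} There are no tubular neighborhoods, and homotopy purity describes only the quotient $X/U$. We use instead that, $U$ being $\aone$-connected, the inclusion of some dense open subset into $U$ is null-homotopic. Locally, $X$ is \'etale over an affine line $\aone_S$, and the null-homotopy lets us transplant the gluing data to $\aone_S-Z$. Putting back a piece of $Z$ then amounts to attaching a cone on $Q=(\aone_S-Z)/S$ (see Lemma \ref{lem:cone}).
\item {\bf Connectivity of $Q$.} The projection of $Z$ to $S$ has codimension $\geq d-1$. It follows that $Q$ is the cofiber of a map between two quotients of smooth schemes by open subschemes with complement of codimension $\geq d-1$. This permits induction on $d$ (see Proposition \ref{prop:main}).
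\item {\bf Localization.} A pushout has to be $\aone$-localized before its homotopy sheaves can be read off. We therefore use a notion of connectivity, due to Ayoub, that survives each step of the localization (see Proposition \ref{prop:localization}).
\end{itemize}

\begin{rem}
The closest later results are due to Shimizu, who proves excision over a perfect field by way of $\aone$-homology and Hurewicz theorems. One version assumes abelian fundamental sheaves and a connectivity bound on $X$ (\cite{Sh1} Theorem 1.2). Another assumes that $U$ and $X$ are $\aone$-simply connected (\cite{Sh2} Corollary 1.3). In the simply connected case one may also combine the connectivity of $X/U$, obtained from purity as in \cite{Ba} \S 2.1, with the Blakers--Massey theorem of \cite{AF} \S 4. All of these arguments use the two theorems of Morel mentioned above.
\end{rem}

\begin{rem}
We claim no novelty for the preparatory results, although we prove them. Proposition \ref{prop:localization} is the version for morphisms of the main step in Ayoub's proof of the unstable connectivity theorem (\cite{Ay1,Ay2}). We follow the account of Bouis and Kundu (\cite{BK} \S 2), whose sheafification step is a result of Clausen and Mathew (\cite{CM} Theorem 3.30). Lemma \ref{lem:presentation} is a weak form of Gabber's presentation lemma (\cite{CTHK} Theorem 3.1.1, \cite{HK}); compare the Nisnevich local version in \cite{SS} and the similar argument in \cite{Du} Lemma 4.1. Corollary \ref{cor:fields} is due to Morel (\cite{MStable} Lemma 6.1.3), and gluing with a constant map is the usual way to prove it. The contribution of this paper is to apply that gluing to an attaching map, in Lemma \ref{lem:cone}, and to carry out the resulting induction, in Proposition \ref{prop:main}.
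\end{rem}

\subsubsection*{Overview of sections}
Section \ref{s:preconnected} introduces preconnected morphisms and shows that $\aone$-localization preserves them. Section \ref{s:cones} contains the local geometry and constructs the attaching maps. Section \ref{s:excision} states and proves the excision theorem.

\subsubsection*{Conventions}
We fix a field $k$, and write $\Sm_k$ for the category of smooth separated $k$-schemes of finite type. Closed subsets carry their reduced structure, and \'etale morphisms are separated and of finite type. A {\em Nisnevich neighborhood} of $y\in Y$ is an \'etale morphism $Y'\to Y$ together with a point over $y$ having the same residue field. A {\em distinguished square} is the cartesian square formed by an open subscheme $V\subset Y$ and an \'etale morphism $Y'\to Y$ that is an isomorphism over $Y-V$.

A {\em space} is a homotopy type, and a {\em presheaf} is a presheaf of spaces on $\Sm_k$. Limits and colimits of these are always homotopy limits and colimits. A presheaf is a (Nisnevich) {\em sheaf} if it sends $\emptyset$ to a point and distinguished squares to pullback squares; $\Lnis$ denotes sheafification. A {\em motivic space} is a sheaf $F$ such that $F(Y)\to F(\aone_Y)$ is an equivalence for all $Y$. Put $(\Sing F)(Y)=|F(Y\times\Delta^{\bullet})|$, where $\Delta^p\cong\A^p$ is the algebraic simplex. The $\aone$-localization functor $L$, left adjoint to the inclusion of motivic spaces into presheaves, is given by
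\begin{equation}
\label{eqn:L}
LF=\colim_r\,(\Lnis\Sing)^rF
\end{equation}
(see \cite{MV}, or \cite{Ba} Lemma 1.1). For a pointed presheaf $F$, the sheaf $\pi_i^{\aone}(F)$ is the sheafification of $Y\mapsto\pi_i((LF)(Y))$.

Pushouts $B\sqcup_AC$ and quotients $B/A=B\sqcup_A\ast$ are formed in motivic spaces, that is, by applying $L$ to the objectwise pushout. A scheme $X$ occurring in such an expression stands for $LX$. By definition, distinguished squares become pushout squares, and $\aone_S/S\simeq\ast$, where $S$ is embedded as the zero section. A morphism to a pointed motivic space is {\em null} if it is homotopic to the constant morphism at the base point.

\section{$\aone$-localization and preconnected morphisms}
\label{s:preconnected}
This section provides a notion of connectivity that is stable under pushouts of motivic spaces. The idea is to lower the connectivity required of the sections over a scheme by the dimension of that scheme.

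\subsubsection*{Essentially smooth schemes}
A noetherian scheme is {\em essentially smooth} if it is a cofiltered limit $Y=\lim Y_\alpha$ of schemes in $\Sm_k$ along affine \'etale morphisms. Such schemes have finite dimension. They are closed under passing to \'etale schemes over them, to henselizations at points, and to products with $\Delta^p$. We extend every presheaf to them by $F(Y)=\colim F(Y_\alpha)$.

We use the standard properties of this extension, which follow by spreading out. It commutes with colimits and finite limits of presheaves, and it turns cofiltered limits along affine \'etale morphisms into colimits. The extension of a sheaf still sends distinguished squares to pullback squares. Finally, $F(Y)\to(\Lnis F)(Y)$ is an equivalence when $Y$ is henselian local.

\begin{entry}
\label{entry:enlarge}
We will enlarge open sets as follows. Let $V$ be open in a noetherian scheme $Y$, let $y$ be a generic point of $C=Y-V$, and let $(Y',y')$ be a Nisnevich neighborhood of $y$. The local rings of $C$ at $y$ and of $C'=C\times_YY'$ at $y'$ are both $k(y)$. Hence $C'\to C$ becomes an open immersion after shrinking $Y'$ around $y'$. Once it is one, $V$ and $Y'$ form a distinguished square over the open set $V\cup\im(Y')$, which strictly contains $V$.
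\end{entry}

\subsubsection*{Preconnected morphisms}
A map of spaces $A\to B$ is {\em $m$-connected} if its fibers are $(m-1)$-connected; for $m<0$ this is no condition. Equivalently, $B$ is obtained from $A$, up to equivalence, by attaching cells of dimension $>m$. Equivalently again, every lifting problem
\[
\xymatrix{
S^{i-1}\ar[r]\ar[d] & A\ar[d]\\
D^i\ar[r]\ar@{-->}[ur] & B
}
\]
with $0\leq i\leq m$ has a solution up to homotopy. If $0\leq i<m$, then the space of solutions is connected.

\begin{defn}
A morphism of presheaves $A\to B$ is {\em $n$-preconnected} if $A(Y)\to B(Y)$ is $(n-\dim Y)$-connected for every non-empty essentially smooth scheme $Y$.
\end{defn}

Every morphism is $(-1)$-preconnected. By the corresponding facts for spaces, $n$-preconnected morphisms are stable under composition, filtered colimits and objectwise cobase change.

\begin{prop}[{\em cf.} \cite{BK} Corollary 2.6]
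\label{prop:localization}
If a morphism of presheaves $f:A\to B$ is $n$-preconnected, then so is $Lf$.
\end{prop}

\begin{proof}
By (\ref{eqn:L}), it is enough to treat $\Sing f$ and $\Lnis f$.

{\em The singular construction.} Fix $Y$, and put $m=n-\dim Y$, $A_p=A(Y\times\Delta^p)$ and $B_p=B(Y\times\Delta^p)$. By hypothesis, $B_p$ is obtained from $A_p$ by attaching cells of dimension $>m-p$. Compute realizations using face maps only, and filter by skeleta. This expresses $|A_\bullet|\to|B_\bullet|$ as a sequential composite of cobase changes of the maps
\[
(A_p\times D^p)\cup_{A_p\times S^{p-1}}(B_p\times S^{p-1})\longrightarrow B_p\times D^p,\qquad p\geq0.
\]
Each of these attaches cells of dimension $>m$, so $|A_\bullet|\to|B_\bullet|$ is $m$-connected ({\em cf.} \cite{ERW} Lemma 2.4).

{\em Sheafification.} We show by induction on $e$ that $(\Lnis f)(Y)$ is $(n-e)$-connected whenever $\dim Y\leq e$. For $e=-1$ the scheme is empty and the map is an equivalence. Let $e\geq0$, and fix a lifting problem for $(\Lnis f)(Y)$ with $0\leq i\leq n-e$. For an essentially smooth scheme $Y'$ over $Y$, let $P(Y')$ be the space of solutions of the restricted problem. Since $P$ is a finite limit of sheaves, it sends distinguished squares to pullback squares, and cofiltered limits along affine \'etale morphisms to colimits.

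Choose an open $V\subset Y$ that is maximal subject to $P(V)\neq\emptyset$, and choose $s\in P(V)$. Suppose $V\neq Y$. Let $H$ be the henselization of $Y$ at a generic point $y$ of $Y-V$. Since $\Lnis f$ agrees with $f$ on $H$ and $\dim H\leq e$, there exists $t\in P(H)$. The scheme $H\times_YV$ is the complement of the closed point of $H$, so it has dimension $\leq e-1$. By induction $P(H\times_YV)$ is connected, and thus $s$ and $t$ are homotopic there.

The solution $t$ and this homotopy spread out to a Nisnevich neighborhood $Y'$ of $y$. After shrinking $Y'$ as in Paragraph \ref{entry:enlarge}, they glue with $s$ to a point of $P(V\cup\im(Y'))$. This contradicts the maximality of $V$. Hence $P(Y)\neq\emptyset$.
\end{proof}

\begin{cor}
\label{cor:cone}
Let $Q$ be a pointed motivic space such that $\ast\to Q$ is $(n-1)$-preconnected. For any morphism of motivic spaces $Q\to E$, the morphism $E\to E/Q$ is $n$-preconnected.
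\end{cor}

\begin{proof}
For a pointed space $M$ and any integer $m$, the map $\ast\to M$ is $(m-1)$-connected exactly when $M\to\ast$ is $m$-connected. So $Q\to\ast$ is $n$-preconnected. Take its objectwise cobase change along $Q\to E$ and apply Proposition \ref{prop:localization}.
\end{proof}

\section{Standard pairs and attaching maps}
\label{s:cones}
In this section we construct a substitute for tubular neighborhoods. We first move a closed subset, locally, into an affine line over a smooth base, and then use that affine line as a cone.

\subsubsection*{Standard pairs}
\begin{defn}
Let $W$ be a closed subset of $X\in\Sm_k$. The pair $(X,W)$ is {\em standard} if there are a scheme $S\in\Sm_k$ and an \'etale morphism $\varphi:X\to\aone_S$ such that $\varphi|_W$ is a closed immersion, $\varphi^{-1}(\varphi(W))=W$, and $\varphi(W)$ is disjoint from the zero section.
\end{defn}

We need the following form of Zariski's main theorem (\cite{Stacks} Tag 02LK). Let $W\to S$ be of finite type, and let $z\in W$ be an isolated point of the fiber over $s\in S$. After base change to a Nisnevich neighborhood of $s$, the point $z$ has an open neighborhood that is finite over $S$ and contains no other point over $s$.

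\begin{lem}
\label{lem:presentation}
Let $Z\subset W$ be nowhere dense closed subsets of $X\in\Sm_k$, and let $z$ be a generic point of $Z$. There is a Nisnevich neighborhood $X'\to X$ of $z$ such that, writing $Z'\subset W'$ for the inverse images, the pair $(X',W')$ is standard and $Z'\to Z$ is an open immersion.
\end{lem}

\begin{proof}
Shrinking $X$ around $z$, choose an \'etale morphism $X\to\A^n$. The image of $W$ lies in a hypersurface. As in Noether normalization, a substitution $t_i\mapsto t_i+t_n^{e_i}$ ($i<n$) makes its equation monic in $t_n$, up to a scalar. The projection $W\to\A^{n-1}$ is then quasi-finite. Let $y$ be the image of $z$. Choose an \'etale morphism $(S,s)\to(\A^{n-1},y)$ such that $k(s)$ is the separable closure of $k(y)$ in $k(z)$.

The scheme $X'=X\times_{\A^{n-1}}S$ has a point $z'$ over $z$ and $s$ with $k(z')=k(z)$, and it comes with an \'etale morphism $\varphi:X'\to\aone_S$. The extension $k(z')/k(\varphi(z'))$ is both separable and purely inseparable, hence trivial. Translating $t_n$ by $1$ if necessary, we may assume that $\varphi(z')$ is not on the zero section.

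By the result just quoted, after replacing $S$ by a Nisnevich neighborhood of $s$ and shrinking $X'$, the scheme $W'$ is finite over $S$ and $z'$ is its only point over $s$. In particular, shrinking $S$ around $s$ confines $W'$ to any prescribed neighborhood of $z'$. The morphism $W'\to\aone_S$ is finite and unramified, and its fiber over $\varphi(z')$ is $\Spec k(\varphi(z'))$. By Nakayama's lemma, it is a closed immersion over a neighborhood of $\varphi(z')$. Thus, after shrinking $S$, it is a closed immersion, its image misses the zero section, and $Z'\to Z$ is an open immersion (Paragraph \ref{entry:enlarge}).

Finally, $W'$ is the image of a section of the \'etale morphism $\varphi^{-1}(\varphi(W'))\to\varphi(W')$, so it is open in $\varphi^{-1}(\varphi(W'))$. Remove the closed set $\varphi^{-1}(\varphi(W'))-W'$ from $X'$.
\end{proof}

\subsubsection*{Attaching a cone}
For a standard pair $(X,W)$, we identify closed subsets of $W$ with their images in $\aone_S$.

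\begin{lem}
\label{lem:cone}
Let $(X,W)$ be a standard pair, let $Z\subset W$ be closed, and put
\[
U=X-Z,\qquad Q=(\aone_S-Z)/S.
\]
Let $g:U\to E$ be a morphism to a pointed motivic space that is null on $X-W$. Then $g$ factors through a morphism $Q\to E$, and there is an equivalence $E\sqcup_UX\simeq E/Q$ under $E$.
\end{lem}

\begin{proof}
Put $N=\aone_S-Z$. Both squares in the diagram
\[
\xymatrix{
X-W\ar[r]\ar[d] & U\ar[r]\ar[d] & X\ar[d]^{\varphi}\\
\aone_S-W\ar[r] & N\ar[r] & \aone_S
}
\]
are distinguished, hence pushouts. By the left square, a null-homotopy on $X-W$ glues $g$ to the constant morphism on $\aone_S-W$. This gives a morphism $N\to E$ through which $g$ factors. It is null on the zero section $S\subset\aone_S-W$, so it factors through $Q=N/S$. By the right square,
\[
Q\sqcup_UX\simeq Q\sqcup_N\aone_S\simeq\aone_S/S\simeq\ast.
\]
Therefore $E\sqcup_UX\simeq E\sqcup_Q(Q\sqcup_UX)\simeq E/Q$.
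\end{proof}

The case $Z=\emptyset$ shows that triviality of a homotopy sheaf can be tested on fields. By a {\em function field} we mean the function field $K$ of a connected scheme in $\Sm_k$, and we write $F(K)$ for $F(\Spec K)$.

\begin{cor}[{\em cf.} \cite{MStable} Lemma 6.1.3]
\label{cor:fields}
Let $F$ be a pointed motivic space and let $i\geq0$. If $\pi_i(F(K))$ is trivial for every function field $K$, then $\pi_i^{\aone}(F)$ is trivial.
\end{cor}

\begin{proof}
Replacing $F$ by $\Omega^iF$, we may assume $i=0$. Let $g:X\to F$ be a morphism with $X\in\Sm_k$. It is null at the generic points of $X$, hence outside a nowhere dense closed subset $W$. By Lemma \ref{lem:presentation}, applied to $\overline{\{z\}}\subset W$, each $z\in W$ has a Nisnevich neighborhood $X'$ with $(X',W')$ standard. By Lemma \ref{lem:cone} with $Z=\emptyset$, the restriction $g|_{X'}$ factors through $\aone_S/S\simeq\ast$. Thus $g$ is Nisnevich locally null.
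\end{proof}

\section{Excision for $\aone$-homotopy groups}
\label{s:excision}
We can now state the result in full.

\begin{thm}[$\aone$-Excision]
\label{thm:excision}
Let $k$ be any field and let $X\in\Sm_k$. Let $j:U\hookrightarrow X$ be an $\aone$-connected open subscheme whose complement has codimension at least $d\geq2$ everywhere, and let $x\in U(k)$. Then
\[
j_*:\pi_i^{\aone}(U,x)\longrightarrow\pi_i^{\aone}(X,x)
\]
is an isomorphism for $0\leq i\leq d-2$, and an epimorphism of Nisnevich sheaves for $i=d-1$.
\end{thm}

\begin{rem}
This contains \cite{AD} Theorem 4.1. The epimorphisms there are produced by the Yoneda lemma in a category of strongly $\aone$-invariant sheaves. A morphism that is surjective on stalks, as here, is in particular an epimorphism in that sense.
\end{rem}

To make the induction work, we prove a statement about all pushouts $E\sqcup_UX$. The case $E=LU$ gives the theorem. The case $E=\ast$, which concerns $X/U$, is the one used in the inductive step.

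\subsubsection*{Induction on the codimension}
\begin{prop}
\label{prop:main}
Let $U$ be an open subscheme of $X\in\Sm_k$ whose complement $Z$ has codimension at least $d\geq0$ everywhere. Let $g:U\to E$ be a morphism to a pointed motivic space that is null on a dense open subset $V\subset U$. Then $E\to E\sqcup_UX$ is $(d-1)$-preconnected.
\end{prop}

\begin{proof}
We use induction on $d$. For $d=0$ there is nothing to prove. Let $d\geq1$, so that $W=X-V$ is nowhere dense.

{\em Step 1: reduction to a standard pair.} We may assume $Z\neq\emptyset$. Choose $X'\to X$ as in Lemma \ref{lem:presentation} at a generic point of $Z$, and put $U'=U\times_XX'$ and $U^+=U\cup\im(X')$. Our morphism is the composite
\[
E\longrightarrow E^+:=E\sqcup_UU^+\longrightarrow E^+\sqcup_{U^+}X.
\]
The morphism $U^+\to E^+$ is null on $V$, and $X-U^+$ is a proper closed subset of $Z$. By noetherian induction on $Z$, the second arrow is $(d-1)$-preconnected. By Paragraph \ref{entry:enlarge}, the first arrow is $E\to E\sqcup_{U'}X'$. The morphism $U'\to E$ is null on $X'-W'$, and $Z'$ has codimension $\geq d$. It therefore suffices to treat the case in which $(X,W)$ is standard.

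{\em Step 2: the standard case.} Put $N=\aone_S-Z$ and $Q=N/S$. By Lemma \ref{lem:cone}, our morphism is $E\to E/Q$. By Corollary \ref{cor:cone}, it remains to show that $\ast\to Q$ is $(d-2)$-preconnected.

Let $T\subset S$ be the complement of the closure of the image of $Z$. Over a connected component of $S$ of dimension $r$, the set $Z$ has dimension $\leq r+1-d$. Hence $S-T$ has codimension $\geq d-1$ in $S$, and the complement of $\aone_T$ in $N$ has codimension $\geq d-1$ as well. The inductive hypothesis on $d$, applied with target $\ast$, shows that
\[
\ast\longrightarrow S/T\qquad\text{and}\qquad\ast\longrightarrow N/\aone_T
\]
are $(d-2)$-preconnected. Now consider the square
\[
\xymatrix{
T\ar[r]\ar[d] & \aone_T\ar[d]\\
S\ar[r] & N
}
\]
whose rows are zero sections. The cofibers of its rows are $\ast$ and $Q$, so its total cofiber is $Q$. Taking the cofibers of the columns first gives a cofiber sequence
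\[
S/T\longrightarrow N/\aone_T\longrightarrow Q.
\]
By Corollary \ref{cor:cone}, the second arrow is $(d-1)$-preconnected. The composite $\ast\to N/\aone_T\to Q$ is therefore $(d-2)$-preconnected.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:excision}}
\begin{proof}
For a function field $K$, the set $\pi_0((LU)(K))$ is a stalk of $\pi_0^{\aone}(U)$, so it is a point. Applying this at the generic points of $U$, we see that the canonical morphism $U\to LU$, with target pointed by $x$, is null on a dense open subset. Proposition \ref{prop:main} with $E=LU$ shows that $LU\to LX$ is $(d-1)$-preconnected. Since $\Spec K$ has dimension $0$, the map $(LU)(K)\to(LX)(K)$ is $(d-1)$-connected for every function field $K$.

Let $F$ be the fiber of $LU\to LX$ over $x$; it is a pointed motivic space. We have shown that $(LX)(K)$ is connected and that $F(K)$ is $(d-2)$-connected for all $K$. By Corollary \ref{cor:fields}, the sheaf $\pi_0^{\aone}(X)$ is trivial, which settles the case $i=0$, and $\pi_i^{\aone}(F)$ is trivial for $0\leq i\leq d-2$. The exact sequences
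\[
\pi_i^{\aone}(F)\longrightarrow\pi_i^{\aone}(U,x)\stackrel{j_*}{\longrightarrow}\pi_i^{\aone}(X,x)\longrightarrow\pi_{i-1}^{\aone}(F)
\]
show that, on stalks, $j_*$ is injective for $1\leq i\leq d-2$ and surjective for $1\leq i\leq d-1$.
\end{proof}

\subsubsection*{Examples}
\begin{ex}
An $\aone$-connected open subscheme of $\A^n$ whose complement has codimension $\geq d$ is $\aone$-$(d-2)$-connected. This is the vanishing statement that \cite{AD} applies to Cox covers of toric varieties. The range is sharp: over a perfect field, $\pi_{d-1}^{\aone}(\A^d-0)$ is the non-zero sheaf $\underline{\mathbf K}^{MW}_d$ for $d\geq2$ (\cite{MField} Theorem 6.40).
\end{ex}

\begin{ex}
Let $U\subset X$ be any open subscheme whose complement has codimension $\geq d\geq1$. Proposition \ref{prop:main} with $E=\ast$ and Corollary \ref{cor:fields} show that $X/U$ is $\aone$-$(d-1)$-connected. This recovers, over every field, the estimate deduced from purity over perfect fields in \cite{Ba} \S 2.1.
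\end{ex}

\end{document}
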